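\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\wt}{\widetilde}

\title{Connecting and shadowing orbits in regions of instability of annulus homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a homeomorphism of the closed annulus, isotopic to the identity, for which the annulus is a Birkhoff region of instability and the rotation set is a non-degenerate interval. We prove Mather's connecting and shadowing theorems for all compact invariant sets of $f$, with no twist, smoothness or conservativity assumption. Each such set has a canonical hull with the same rotation numbers. Any two hulls are joined by an orbit, and any sequence of hulls is visited in order by a single orbit. This applies to the boundary components and to sets realizing each number of the rotation interval, endpoints included. We also show that every path with velocities in a compact subinterval of the rotation interval is followed by an orbit at bounded horizontal distance. Only an endpoint which is a boundary rotation number has to be excluded, and this exception is necessary.
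\end{abstract}

\section{Introduction and statements of the results}

In a region of instability of an area-preserving twist map, Mather \cite{mather} constructed two kinds of orbits. Connecting orbits go from one boundary curve to the other, or from one Aubry--Mather set to another, as time runs from $-\infty$ to $+\infty$. Shadowing orbits pass close to a sequence of Aubry--Mather sets in a prescribed order. Le Calvez \cite{lc87} and Hall \cite{hall} found topological proofs of results of these two kinds, still using the twist condition.

Addas-Zanata and Tal \cite{at} removed twist and area preservation from the statement about the boundary. For $C^{1+\varepsilon}$ diffeomorphisms, they showed that a Birkhoff region of instability with a non-degenerate rotation set contains an invariant annulus whose ends are connected in both directions. Pir\'an \cite[Theorem B]{piran} recently proved this for homeomorphisms. In the non-wandering case he also connected invariant extensions of the Aubry--Mather sets that lie in this annulus and in the chaotic sea \cite[Theorem D]{piran}. Such sets are available for all rotation numbers with at most two exceptions.

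Our aim is to obtain both kinds of orbits for every homeomorphism, every compact invariant set and every rotation number. We need some terminology.

\medskip
{\bf Definitions.}
\begin{enumerate}
\item Let $A=S^1\times[0,1]$, with $S^1=\R/\Z$, and let $\partial^-=S^1\times\{0\}$ and $\partial^+=S^1\times\{1\}$. We write $p:\wt A=\R\times[0,1]\to A$ for the covering map and $p_1$ for the first coordinate. Throughout, $f$ is a homeomorphism of $A$ preserving the orientation and each boundary component, and $\wt f$ is a lift. Invariant sets are non-empty.

\item Put $\phi_n(z)=p_1(\wt f^n(\wt z))-p_1(\wt z)$, where $p(\wt z)=z$. The rotation number of an invariant probability measure $\mu$ is $\int\phi_1\,d\mu$. These numbers form the rotation set $[a,b]$. A compact invariant set {\it realizes} $\rho$ if all its invariant measures have rotation number $\rho$, that is, if $\phi_n/n\to\rho$ uniformly on it. The rotation number of $\partial^\pm$ is denoted $\beta^\pm$.

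\item $A$ is a {\it Birkhoff region of instability} if there are orbits going, in positive time, from any neighborhood of $\partial^-$ to any neighborhood of $\partial^+$, and conversely. This property passes to the powers of $f$. An invariant open annulus is a {\it Mather region of instability} if it contains an orbit going from its lower end to its upper end, and one going the opposite way.

\item A set is {\it $\delta$-tall} if it meets both $S^1\times[0,\delta)$ and $S^1\times(1-\delta,1]$. A continuum $C\subset A$, possibly a point, is {\it short} if for some $\delta>0$ none of the sets $f^n(C)$, $n\in\Z$, is $\delta$-tall. The {\it hull} $[X]$ of a set $X$ is the union of the short continua that meet $X$.
\end{enumerate}

Our only hypothesis is
\begin{equation}
A\text{ is a Birkhoff region of instability for }f,\text{ and }a<b.\tag{H}
\end{equation}

\begin{theorem}\label{main}
Assume {\rm(H)}. Then $A^*=A\setminus[\partial^-\cup\partial^+]$ is the smallest invariant essential open annulus, its frontier meets $\partial^-$ and $\partial^+$, and the following hold.
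\begin{enumerate}
\item[(a)] If $X\subset A$ is compact and invariant, so is $[X]$. The ergodic measures of $X$ and those of $[X]$ have the same set of rotation numbers.
\item[(b)] For any compact invariant sets $X,Y\subset A$ there is $z\in A^*$ with $\alpha(z)\subset[X]$ and $\omega(z)\subset[Y]$.
\item[(c)] Let $J\subset\Z$ be an interval, finite or not, with at least two elements. For $i\in J$ let $X_i$ be a compact invariant set, $V_i$ a neighborhood of $[X_i]$, and $l_i\ge0$ an integer. There are $z\in A^*$ and times $n_i$, with $n_i+l_i<n_{i+1}$, such that $f^n(z)\in V_i$ for $n_i\le n\le n_i+l_i$. Moreover $\alpha(z)\subset[X_{\min J}]$ if $J$ is bounded below, and $\omega(z)\subset[X_{\max J}]$ if $J$ is bounded above.
\end{enumerate}
\end{theorem}

{\bf Remark.} For $\{X,Y\}=\{\partial^-,\partial^+\}$, item (b) says that $A^*$ is a Mather region of instability. This special case is the theorem of Addas-Zanata--Tal and Pir\'an, which we do not use. Hulls are the counterpart of Pir\'an's invariant extensions.

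\medskip
The condition $a<b$ cannot be dropped, and hulls cannot be avoided, already for the boundary components; see the examples in the introduction of \cite{at}. In the interior, a sink or the center of an elliptic island also has to be enlarged. Note that Theorem~\ref{main} does apply to such points.

The next lemma describes the hulls, and in particular $A^*$.

\begin{lemma}\label{cells}
Assume {\rm(H)}. Each point of $A$ lies in a largest short continuum, called its cell. The cells form an upper semicontinuous partition of $A$, invariant under $f$, whose quotient space $\Sigma$ is a sphere. The circles $\partial^-$ and $\partial^+$ lie in two different cells $K^-$ and $K^+$, which realize $\beta^-$ and $\beta^+$.
\end{lemma}

Let $\pi:A\to\Sigma$ be the quotient map and $g$ the induced homeomorphism. Then $[X]=\pi^{-1}(\pi X)$. We call the fixed points $\pi(K^\pm)$ the {\it poles}, and we give $\Sigma$ a round metric $d$. Theorem~\ref{main} will follow from a much more precise statement: in $\Sigma$, every sequence of points is shadowed wherever it is an orbit.

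\begin{theorem}\label{glue}
Assume {\rm(H)}. There is a sequence $\varepsilon_k\to0$ with the following property. For every sequence $(x_n)_{n\in\Z}$ in $\Sigma$ there is $y\in\Sigma$ such that
\begin{equation}\label{shadow}
d(g^n(y),x_n)\le\varepsilon_k\quad\text{whenever }x_{n-k},\dots,x_{n+k}\text{ is an orbit segment of }g.
\end{equation}
If $(x_n)$ is $q$-periodic, one can take $g^q(y)=y$. In that case, unless $y$ is a pole, the cell $\pi^{-1}(y)$ contains a fixed point of $f^q$.
\end{theorem}

Thus $g$ has Bowen's specification property, and the unstable set of any point meets the stable set of any other point in a dense set. In particular, the transition times in Theorem~\ref{main}(c) depend only on the accuracy required in $\Sigma$.

Monotone quotients of this kind go back to de Carvalho and Paternain \cite{dcp}. Garc\'ia-Sassi and Tal constructed mixing, continuum-wise expansive factors with dense periodic points for torus homeomorphisms whose rotation set has interior \cite{gt1}, and for relative pseudo-Anosov classes \cite{gt2}. We borrow their idea of collapsing the continua that never grow. Under (H), the difficulty is to keep the two boundary components apart, and we do so by computing the rotation sets of $K^\pm$. Property \eqref{shadow} is a form of gluing in the sense of Blank \cite{blank}. Related shadowing results under a local product hypothesis appear in \cite{accv}.

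Finally, the rotation of an orbit can be prescribed at all times up to a bounded error.

\begin{theorem}\label{paths}
Assume {\rm(H)}. Let $I\subset[a,b]$ be a compact interval containing no element of $\{a,b\}\cap\{\beta^-,\beta^+\}$. There are $L>0$ and a compact set $Z\subset A^*$ such that, for every real sequence $(\xi_n)_{n\in\Z}$ with all $\xi_{n+1}-\xi_n\in I$, some $\wt z\in\wt A$ satisfies
$$|p_1(\wt f^n(\wt z))-\xi_n|\le L\quad\text{and}\quad f^n(p(\wt z))\in Z\qquad\text{for all }n\in\Z.$$
Moreover, every $\rho\in[a,b]$ is realized by a compact invariant set $Q_\rho=[Q_\rho]$.
\end{theorem}

This removes the two possible exceptions in \cite[Theorem 3]{at}. Applying Theorem~\ref{main} to the sets $Q_\rho$ gives connecting and shadowing orbits for arbitrary rotation numbers in the closed interval $[a,b]$.

The restriction on $I$ is necessary. Let $f(x,y)=\psi(x+y-1,y)$, where $\psi$ is a homeomorphism of $A$ that preserves each vertical segment, fixes the boundary, and moves $(x,y)$ by at most $(1-y)^2/2$. Choose two monotone bi-infinite sequences of heights $y_n$, one going from $0$ to $1$ and the other from $1$ to $0$, with steps small compared with $(1-y_n)^2$. Give each of them abscissas satisfying $x_{n+1}=x_n+y_n-1$. For a generic choice all these abscissas are distinct modulo $1$. Then $\psi$ can be defined in disjoint thin boxes so that both sequences become orbits. So (H) holds, with $[a,b]=[-1,0]$ and $\beta^+=0$. Along any orbit outside $\partial^+$, the numbers $u_n=1-y_n$ satisfy $u_{n+1}\ge u_n(1-u_n/2)$. Hence $\sum_{n\ge0}u_n=\infty$ and $\phi_n\to-\infty$. Therefore no orbit stays at bounded distance from $\xi_n=\max(-n/2,0)$.

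Section 2 collects the tools and constructs two families of sets that play the role of stable and unstable manifolds. Section 3 contains the proofs of the statements above. Hypothesis (H) is in force from Subsection 2.3 on.

\section{Preliminaries}

\subsection{Plane topology}

Let $\square=[0,1]^2$. A continuum in $\square$, or in a rectangle identified with it, is {\it horizontal} if it meets both lateral sides, and {\it vertical} if it meets the top and bottom sides. A {\it line} is a properly embedded copy of $\R$ in a plane, and a {\it half-plane} is the closure of one of its sides. We use the following standard facts.

\begin{enumerate}
\item[(T1)] Every horizontal continuum meets every vertical one. A compact set that meets every vertical path contains a horizontal continuum. The same holds with the two words exchanged.

\item[(T2)] The continua of a compact metric space form a compact space for the Hausdorff distance. If $C$ is a continuum and $\diam C>c>0$, each point of $C$ lies in a subcontinuum with diameter in $[c/2,c]$.

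\item[(T3)] Let $\ell$ be an oriented line. Pairwise disjoint half-planes contained in one side of $\ell$ are linearly ordered by their position at infinity, from the negative end of $\ell$ to the positive one. If two of them are joined to $\ell$ by disjoint arcs in that side, each arc missing the other half-plane, then they are ordered as the feet of the arcs. If $D_1<D_2<D_3<D_4$, then every closed connected set containing $D_1\cup D_3$ meets every closed connected set containing $D_2\cup D_4$. Here $D_1$ may also be a negative half-line of $\ell$, and $D_4$ a positive one.

\item[(T4)] (Moore \cite{moore}.) The quotient of a sphere by an upper semicontinuous partition into non-separating continua is a sphere, unless it is a point.

\item[(T5)] (Cartwright--Littlewood \cite{cl}.) An orientation-preserving homeomorphism of the plane has a fixed point in each invariant non-separating continuum.
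\end{enumerate}

\subsection{Results from Brouwer theory}

The first result combines \cite{bcl} and \cite{lc05}.

\begin{thmA}
Let $f_0$ be a homeomorphism of $S^1\times\R$ isotopic to the identity, and let $\wt f_0$ be a lift. There is an isotopy from the identity to $f_0$, lifting to an isotopy from the identity to $\wt f_0$, with the following property. Let $\Sing$ be the set of points that stay fixed during the isotopy. The complement of $\Sing$ has an oriented foliation such that the trajectory of each of its points is homotopic in this complement, with fixed endpoints, to a path crossing the leaves from right to left.
\end{thmA}

Such paths are called {\it transverse}. Let $P$ be the universal cover of a component of the complement of $\Sing$, and let $F$ be the lift of $f_0$ to $P$ given by the isotopy. Then $F$ commutes with the deck transformations. Each lifted leaf $\lambda$ is a line, whose open left and right sides satisfy
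$$F(\overline{L(\lambda)})\subset L(\lambda),\qquad F^{-1}(\overline{R(\lambda)})\subset R(\lambda).$$

The second result is \cite[Theorem B]{ct}. It is only used for the endpoints in Theorem~\ref{paths}.

\begin{thmB}
Let $A$ be a Birkhoff region of instability. If $\beta^\pm<b$, then $\phi_n-nb$ is bounded above, uniformly in $n\ge1$. If $\beta^\pm>a$, then $\phi_n-na$ is uniformly bounded below.
\end{thmB}

\subsection{A horseshoe attached to the boundary}

Item (i) below is a weak form of the rotational horseshoe given by the forcing theory of Le Calvez and Tal \cite{lct1,lct2}; see also \cite{ct,at,piran}. We follow the strategy of these papers. We give a full proof because we also need item (ii), which depends on the position of the horseshoe. The map $e$ is not required to be injective, and this shortens the construction.

\begin{proposition}\label{square}
Let $r/s\in(a,b)\setminus\{\beta^-,\beta^+\}$, with $s\ge1$. Then $f$ has a periodic point with rotation number $r/s$. There are also a continuous map $e:\square\to\wt A$ and integers $N\ge1$ and $k_1\ne k_2$, with $k_1/N\notin\{\beta^-,\beta^+\}$, such that:
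\begin{enumerate}
\item[(i)] For every horizontal continuum $h$ and every vertical continuum $v$, the set $\wt f^N(e(h))$ meets $e(v)+(k_1,0)$ and $e(v)+(k_2,0)$.
\item[(ii)] Let $K\supset\partial^+$ be an invariant continuum that misses $pe(h)\cup pe(v)$ for some such $h$ and $v$. Then $r/s$ does not lie strictly between $\beta^+$ and the rotation number of an invariant measure on $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: the strip.} Extend $f$ to $S^1\times\R$ by letting it act on each circle of the {\it collars} $\{y\ge1\}$ and $\{y\le0\}$ as it acts on $\partial^+$ and $\partial^-$, respectively. Apply Theorem A to $f_0=f^s$ and $\wt f_0=\wt f^s-(r,0)$. The lifts of the points of $\Sing$ are fixed by $\wt f_0$, so $\Sing$ is a compact subset of the interior of $A$. Each component of its complement is $f_0$-invariant. By instability, both collars lie in the same component $M$. Let $P$ be its universal cover, and $F$ as above. Lift the projection $P\to M$ to a map $\kappa:P\to\R^2$, and put $\theta=p_1\circ\kappa$. Then $\kappa F=\wt f_0\kappa$.

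Let $P^+$ be a component of the preimage of the upper collar. It is a half-plane, which $\kappa$ identifies with $\R\times[1,\infty)$. Let $\ell$ be its boundary, and let $T_0$ be the generator of its stabilizer with $\theta T_0=\theta+1$. High enough points do not leave the collar during the isotopy, so $F(P^+)=P^+$.

Take $x\in\ell$ above a recurrent point of $f_0|_{\partial^+}$. There are large $n$, and integers $k\neq0$ with the sign of $\beta^+-r/s$, such that $T_0^{-k}F^{n-1}(x)$ is as close as we wish to $F^{-1}(x)$. The initial point of a transverse path from $F^{-1}(x)$ to $x$ can be moved slightly. So there is a transverse path from $F^{n-1}(x)$ to $T_0^k(x)$, and hence one from $x$ to $T_0^k(x)$. Put $T=T_0^k$. We obtain a transverse path $\gamma:\R\to P$ with $\gamma(t+1)=T\gamma(t)$.

Let $\lambda_t$ be the leaf through $\gamma(t)$. The union $U$ of these leaves is open and connected. The function $\tau:U\to\R$ equal to $t$ on $\lambda_t$ is continuous and satisfies $\tau T=\tau+1$. It increases along any orbit, as long as the orbit is in $U$.

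\smallskip
{\it Step 2: pockets.} The frontier of $U$ is a union of leaves. Each of them bounds a half-plane disjoint from $U$, which we call a {\it pocket}. Among three leaves meeting a flow box, one separates the other two. So a flow box meets at most two leaves of $\partial U$. It follows that the pockets are pairwise disjoint, form a locally finite family, and cover $P\setminus U$. A pocket is either {\it attracting}, when $F$ maps it into its interior, or {\it repelling}, when $F^{-1}$ does.

No pocket is invariant under a power $T^j$ with $j\neq0$. Otherwise its boundary would project to a closed leaf $\Gamma$, essential in $S^1\times\R$. Orbits of $f_0$ in $M$ cross $\Gamma$ in one direction only, and $\Gamma$ contains no recurrent point. The vertical half-lines over the recurrent points of $\partial^+$ consist of recurrent points, so they lie above $\Gamma$. Every point of $\partial^+$ therefore has forward and backward iterates above $\Gamma$, and so lies above $\Gamma$ itself. Likewise $\partial^-$ lies below $\Gamma$. This contradicts instability.

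Suppose the orbit of $z\in P$ has compact closure in the annulus $P/T$, and $\theta(F^nz)$ is unbounded both for $n\ge0$ and for $n\le0$. Then $z\in U$. Indeed, a pocket containing $z$ would contain half of its orbit, and infinitely many translates of this pocket would meet a fixed compact set. In particular, $P^+\subset U$. We also get:
\begin{equation}\label{sign}
\begin{array}{c}
\text{for every compactly supported invariant measure }\mu\text{ on }P/T,\\
\int(\theta F-\theta)\,d\mu\ \text{ is zero or has the sign of }\beta^+-r/s.
\end{array}
\end{equation}
To see this, assume that $\mu$ is ergodic and the integral is not zero. A typical point lifts to a point $z$ whose orbit lies in $U$ and satisfies $T^{-j_i}F^{n_i}z\to z$, with $n_i\to+\infty$ and $|j_i|\to\infty$. As $\tau$ increases along the orbit, $j_i>0$ for large $i$. Since $\theta(F^{n_i}z)=\theta(z)+kj_i+o(1)$, the integral has the sign of $k$.

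If $\Sing$ were empty, $P/T$ would be a finite cover of $S^1\times\R$, and \eqref{sign} would contradict $a<r/s<b$. So $\Sing\ne\emptyset$, which gives the periodic point.

\smallskip
{\it Step 3: an exit and an entrance.} On each horizontal line of $P^+$ the function $\tau$ is proper and onto. So $\lambda_t\cap\ell$ is compact while $\lambda_t\cap P^+$ is not. Thus every leaf of $U$ has an end in $P^+$. The lower collar gives objects $P^-,T',U',\tau'$ with the same properties.

On $\ell$ the function $\tau-\theta/k$ is bounded. So, for some $m$, every point close enough to $\partial^+$ has a lift $z$ with $z,F^mz\in U$ and $\tau(F^mz)>\tau(z)+4$. The same holds near $\partial^-$, and we may use the same $m$. By instability we can choose such a $z$, and $n\ge m$, so that $z'=F^nz$ projects very close to $\partial^-$. After moving $P^-,T',U',\tau'$ by a deck transformation, we have $z',F^mz'\in U'$ and $\tau'(F^mz')>\tau'(z')+4$.

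Suppose that $z'$ and $F^mz'$ both lie in $U$. Then $U$ contains every leaf that separates them, and so contains two leaves $\lambda$ and $T'\lambda$ of $U'$. Hence $\lambda$ has an end in each of $P^+$, $T'^{-1}P^+$ and $P^-$. A line has only two ends, so $T'P^+=P^+$. Then a non-zero multiple of $\partial^-$ is homologous in $M$ to a multiple of $\partial^+$. This is impossible because $\Sing\neq\emptyset$.

So the orbit of $z$ enters a pocket $H$ at a time at least $m$, and $H$ is attracting since $z\in U$. Choose $t_H$ between $\tau(z)+3$ and $\tau(F^mz)$. The same argument for $F^{-1}$ gives a repelling pocket $G$ and a number $t_G$. For all large $n$ we have
$$H\subset L(\lambda_{t_H}),\qquad F^{-n}(H)\cap R(\lambda_{t_H-3})\ne\emptyset,$$
$$G\subset R(\lambda_{t_G}),\qquad F^{n}(G)\cap L(\lambda_{t_G+3})\ne\emptyset.$$

\smallskip
{\it Step 4: forcing.} Orient $\ell$ so that $\tau\to+\infty$ at its positive end. All pockets lie on one side of $\ell$, so (T3) orders them, and $T$ preserves this order. Each pocket can be joined to $\ell$ by an arc whose interior lies in $U\setminus P^+$. Comparing feet, we get $T^{-j}D'<D<T^jD'$ for any pockets $D,D'$ and all large $j$. Write $G_j=T^jG$ and $H_j=T^jH$. After translating $H$, and changing $t_H$ accordingly, we have $G_j<H_j<G_{j+1}$ for all $j$. By (T3), every pocket in $R(\lambda_t)$ precedes every pocket in $L(\lambda_t)$, since these sides contain the negative and the positive end of $\ell$, respectively.

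Fix $j\in\{0,1,2\}$, and put $\lambda'=\lambda_{t_H+j-3}$ and $\lambda''=\lambda_{t_G+3}$. We have $H_{j-3}\subset L(\lambda')$ and $G_3\subset R(\lambda'')$, while $H_{j-3}<G_0<H_j<G_3$. So $G_0$ and $H_j$ lie in $L(\lambda')\cap R(\lambda'')$, and $\overline{R(\lambda')}$ is disjoint from $\overline{L(\lambda'')}$. For large $n$ the closed sets
$$F^{-n}(H_j)\cup\overline{R(\lambda')}\qquad\text{and}\qquad F^n(G_0)\cup\overline{L(\lambda'')}$$
are connected, and by (T3) they meet. Since $F^n(G_0)\subset L(\lambda')$ and $F^{-n}(H_j)\subset R(\lambda'')$, it follows that $F^n(G_0)$ meets $F^{-n}(H_j)$.

\smallskip
{\it Step 5: the square.} By Step 4, if $n$ is large and $\Phi=F^n$, then $\Phi(G_i)$ meets $H_j$ for $i\in\{0,1\}$ and $j\in\{1,2\}$. These two half-planes are not nested, because $G_i\subset\Phi(G_i)\setminus H_j$ and $\Phi(H_j)\subset H_j\setminus\Phi(G_i)$. They do not cover $P$, because both miss $G_{i+1}$. So their boundary lines meet.

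The four lines $\partial H_1,\partial H_2,\Phi(\partial G_0),\Phi(\partial G_1)$ lie in the open set
$$\Omega=P\setminus\bigcup_{j\in\Z}(G_j\cup\Phi(H_j)).$$
The complement of $\Omega$ in the sphere $P\cup\{\infty\}$ is connected, so every loop of $\Omega$ is contractible in $\Omega$. Hence there is a continuous map $\iota:\square\to\Omega$ sending the left, right, bottom and top sides into these four lines, in this order.

For a horizontal continuum $h$, the set $\iota(h)$ joins $H_1$ to $H_2$ and misses all the $G_i$. For a vertical continuum $v$, the set $T^j\Phi^{-1}\iota(v)$ joins $G_j$ to $G_{j+1}$ and misses all the $H_i$. Since $G_1<H_1<G_2<H_2<G_3$, (T3) gives
\begin{equation}\label{cross}
\Phi(\iota(h))\cap T^j(\iota(v))\neq\emptyset\qquad(j=1,2).
\end{equation}
Let $e$ be $\kappa\iota$ followed by the vertical retraction of $\R^2$ onto $\wt A$. This retraction commutes with $\wt f$. So (i) holds with $N=sn$ and $k_j=rn+jk$. Moreover $k_1/N\neq\beta^\pm$ if $n$ is large.

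Now let $K,h,v$ be as in (ii). The continuum $\Phi\iota(h)\cup T\iota(v)\cup T^2\iota(v)$ misses $P^+$ and the preimage of $K$. It contains a point and its image under $T$, so its projection separates the ends of $P/T$. Consider the complementary component of this projection that contains $P^+/T$. The part of the preimage of $K$ that lies in this component is compact, and is open in the preimage of $K$.

Every non-empty compact and relatively open subset of the preimage of $K$ projects to an open and closed subset of $K$, hence onto $K$. Let $\widehat K$ be the component of the preimage that contains $\ell/T$. It is a decreasing intersection of such sets, so it is compact and projects onto $K$. It is also invariant. Thus every invariant measure on $K$ lifts to $\widehat K$, and \eqref{sign} gives (ii).
\end{proof}

\subsection{Stable and unstable families}

\begin{proposition}\label{families}
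There is a largest invariant continuum $K^\pm$ that contains $\partial^\pm$ and misses $\partial^\mp$. It realizes $\beta^\pm$, and $K^-\cap K^+=\emptyset$. There are open neighborhoods $O^\pm$ of $K^\pm$, an integer $m_0\geq 0$, and two families $\cU,\cS$ of compact subsets of $A$, each closed under passing to larger compact sets, such that:
\begin{enumerate}
\item[(U1)] Every member of $\cU$ meets every member of $\cS$.
\item[(U2)] $f(\cU)\subset\cU$ and $f^{-1}(\cS)\subset\cS$.
\item[(U3)] For every $\delta>0$ there is $n$ such that, for $j\ge n$, all members of $f^j(\cU)$ and of $f^{-j}(\cS)$ are $\delta$-tall.
\item[(U4)] If a continuum $C$ meets $O^-$ and $O^+$, then $f^{m_0}(C)\in\cU$ or $f^{-m_0}(C)\in\cS$.
\item[(U5)] Each family has a member disjoint from $K^-\cup K^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the data of Proposition~\ref{square} for any admissible $r/s$. Put $f_1=f^N$, $\wt f_1=\wt f^N-(k_1,0)$ and $\bar e=p\circ e$. The letters $h$ and $v$ denote horizontal and vertical continua. Let $\cH$ be the family of compact sets that contain some $\bar e(h)$, and $\cV$ the family of those that contain some $\bar e(v)$. By (T1), a compact set belongs to $\cH$ if and only if it meets every $\bar e(v)$, and symmetrically for $\cV$.

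By (i) and (T1), each $\wt f_1(e(h))$ contains some $e(h')$, and each $\wt f_1^{-1}(e(v))$ contains some $e(v')$. So $f_1(\cH)\subset\cH$ and $f_1^{-1}(\cV)\subset\cV$. Define decreasing sequences of compact sets by
$$\Lambda_m=p\Big(\bigcap_{j=0}^m\wt f_1^{\,j}(e(\square))\ \cup\ \bigcap_{j=0}^m\wt f_1^{-j}(e(\square))\Big),\qquad B_m=\Lambda_m\cup f_1(\Lambda_m).$$
Repeating the previous step $m$ times, we associate to $h$ and $v$ continua $h_m$ and $v_m$ with
$$\bar e(h_m)\subset\Lambda_m\cap f_1^m(\bar e(h)),\qquad \bar e(v_m)\subset\Lambda_m\cap f_1^{-m}(\bar e(v)).$$
A compact invariant set that realizes a number other than $k_1/N$ misses $B_m$ for large $m$. So we can fix $m$ with $B_m$ in the interior of $A$. Put $E(h,v)=f_1(\bar e(h))\cup\bar e(v)$. By (i), this continuum separates $\partial^-$ from $\partial^+$ whenever it lies in the interior of $A$. Note that $E(h_m,v_m)\subset B_m$.

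\smallskip
{\it Growth.} Let $v_\infty$ be a Hausdorff limit of the $v_j$ as $j\to\infty$. The forward $\wt f_1$-orbit of $e(v_\infty)$ stays in $e(\square)$, so the forward $f_1$-orbit of $\bar e(v_\infty)$ stays in $B_m$. Let $\delta$ be so small that $B_m\subset S^1\times[\delta,1-\delta]$. Choose $z$ below height $\delta$, and $n\ge1$, with $f_1^n(z)$ above height $1-\delta$.

For every $h$, the set $f_1^n(E(h_m,v_\infty))$ separates $f_1^n(z)$ from $\partial^+$. It therefore has a point above height $1-\delta$, which cannot belong to $f_1^n(\bar e(v_\infty))$. So $f_1^{n+m+1}(\bar e(h))$ has a point above height $1-\delta$. Since $f_1(\cH)\subset\cH$, the same holds for all larger exponents. The arguments for $\partial^-$ and for $\cV$ are identical. By uniform continuity, (U3) holds for $f$ with $\cH,\cV$ in place of $\cU,\cS$.

\smallskip
{\it The continua $K^\pm$.} Let $K$ be an invariant continuum that contains $\partial^+$ and misses $\partial^-$. By the growth property, $K\notin\cH\cup\cV$. So $K$ misses some $\bar e(h)$ and some $\bar e(v)$. By invariance it misses $E(h_m,v_m)$, so $K\subset S^1\times[\delta,1]$. The closure $K^+$ of the union of all such $K$ is therefore the largest one.

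This reasoning is valid for every admissible $r/s$. So item (ii) applies to $K^+$ for all of them, and shows that $K^+$ realizes $\beta^+$. Exchanging the roles of the boundary components gives $K^-$, which realizes $\beta^-$.

We can now increase $m$ so that $B_m$ misses $K^-\cup K^+$. As $B_m$ separates $\partial^-$ from $\partial^+$, the continua $K^\pm$ lie in different components $O^\pm$ of $A\setminus B_m$.

\smallskip
{\it The families.} A continuum $C$ that meets $O^-$ and $O^+$ meets every $E(h_m,v_m)$. So either $f_1^m(C)$ meets every $\bar e(v)$, or $f_1^{-m-1}(C)$ meets every $\bar e(h)$. With $m_1=N(m+1)$, we get
\begin{equation}\label{dich}
f^{m_1}(C)\in\cH\quad\text{or}\quad f^{-m_1}(C)\in\cV.
\end{equation}

It remains to remove the period $N$. If $Z\in\cH$, then $f_1^m(Z)$ contains a continuum $C=\bar e(h_m)\subset B_m$. For all $j$ larger than a constant independent of $Z$, the growth property shows that $f^j(C)$ meets both $O^\pm$. It also shows that $f^{j-m_1}(C)\notin\cV$, since otherwise $C$ would leave $B_m$. So $f^{j+m_1}(C)\in\cH$ by \eqref{dich}. Thus there is $j_0$ such that $f^j(\cH)\subset\cH$ for all $j\ge j_0$, and likewise $f^{-j}(\cV)\subset\cV$.

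Let $\cU$ consist of the compact sets $Z$ with $f^j(Z)\in\cH$ for all $j\ge0$. Let $\cS$ consist of those with $f^{-j}(Z)\in\cV$ for all $j\ge0$. Then (U1)--(U4) hold with $m_0=m_1+j_0$. For (U5), take $f^{j_0}(\bar e(h_m))$ and $f^{-j_0}(\bar e(v_m))$.
\end{proof}

\section{Proofs}

\subsection{Proof of Lemma 1}

By (U3) and (U4), a continuum is short if and only if none of its iterates meets both $O^-$ and $O^+$. So Hausdorff limits of short continua are short. A short continuum that meets $\partial^+$ lies in $K^+$, because the closure of its orbit, together with $\partial^+$, is an invariant continuum missing $\partial^-$. The same holds for $\partial^-$ and $K^-$.

If two short continua $C_1$ and $C_2$ meet, their union is short. Otherwise, along some sequence of times, their iterates converge to short continua that meet each other and whose union meets both boundary circles. Neither limit meets both circles, so one lies in $K^-$ and the other in $K^+$. This contradicts $K^-\cap K^+=\emptyset$.

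The closure of the union of all short continua through a point is a Hausdorff limit of finite unions of them, so it is short. This is the cell of the point. Two cells that meet are equal, $f$ permutes the cells, and a Hausdorff limit of cells lies in a cell. So the partition is upper semicontinuous. The continua $K^\pm$ are short, and hence are cells.

No other cell $C$ separates $\partial^-$ from $\partial^+$. Indeed, $f(C)$ is equal to $C$ or disjoint from it. So it misses one of the two components of $A\setminus C$ that contain a boundary circle. That component is then mapped into itself by $f^{-1}$, contrary to instability.

If we add to a cell the components of its complement that contain no boundary circle, the result is still short. So there are no such components, and every cell has connected complement. After collapsing each boundary circle to a point, (T4) shows that $\Sigma$ is a sphere. \qed

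\medskip
Since the fibers of $\pi$ are connected, the preimage of a continuum is a continuum. The following lemma lets us read displacements in $\Sigma$.

\begin{lemma}\label{width}
Let $Y\subset\Sigma$ be a compact set that misses the poles. There are $\delta,W>0$ such that the closed $\delta$-balls centered in $Y$ miss the poles and the following holds. If a continuum $C\subset\Sigma$ and its image $g^n(C)$ each lie in such a ball, then $\phi_n$ varies by at most $W$ on $\pi^{-1}(C)$.
\end{lemma}

\begin{proof}
A cell other than $K^\pm$ is a non-separating continuum in the interior of $A$, so it lies in the interior of a closed disk disjoint from $K^-\cup K^+$. By upper semicontinuity and compactness, there are finitely many such disks, and $\delta>0$, such that the preimage of each closed $\delta$-ball centered in $Y$ lies in one of them. Let $W/2$ bound the diameters of the lifts of these disks. A lift of $\pi^{-1}(C)$ and its image under $\wt f^n$ are connected, so both have diameter at most $W/2$.
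\end{proof}

\subsection{Proof of Theorem 2}

We say that a compact set $Z\subset\Sigma$ belongs to $\cU$, or to $\cS$, if $\pi^{-1}(Z)$ does. Then (U1) and (U2) hold for $g$. From (U3) we get two facts. First, by uniform continuity, there is $c>0$ such that every member of $\cU\cup\cS$ has diameter greater than $c$. Second, for each neighborhood $\Delta$ of a pole and all large $j$,
\begin{equation}\label{avoid}
g^{-j}(Z)\notin\cU\quad\text{and}\quad g^j(Z)\notin\cS\qquad\text{for every compact }Z\subset\Sigma\setminus\Delta.
\end{equation}

Choose open neighborhoods of the poles whose preimages lie in $O^\pm$. The preimage of a non-degenerate continuum $C\subset\Sigma$ is not short, so some iterate of $C$ meets both neighborhoods. This is an open condition on $C$. By (T2), (U2) and (U4), for every $\varepsilon>0$ there is $m(\varepsilon)\geq1$ such that every continuum $C\subset\Sigma$ satisfies
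\begin{equation}\label{expand}
\diam C\ge\varepsilon\ \Longrightarrow\ g^{m(\varepsilon)}(C)\in\cU\ \text{ or }\ g^{-m(\varepsilon)}(C)\in\cS.
\end{equation}
In particular $g$ is continuum-wise expansive in the sense of Kato \cite{kato}. Using (U2) again,
\begin{equation}\label{convex}
C\notin\cS,\ \ g^n(C)\notin\cU\ \Longrightarrow\ \diam g^j(C)<\varepsilon\ \text{ for }m(\varepsilon)\le j\le n-m(\varepsilon).
\end{equation}
Put $m_*=m(c/2)$. The next lemma is a global form of the existence of stable continua for continuum-wise expansive maps; compare \cite{rh}.

\begin{lemma}\label{stable}
Every $y\in\Sigma$ lies in continua $C^s(y)\in\cS$ and $C^u(y)\in\cU$ such that $\diam g^j(C^s(y))$ and $\diam g^{-j}(C^u(y))$ tend to $0$ as $j\to+\infty$, uniformly in $y$.
\end{lemma}

\begin{proof}
By (U5), the complement of a small open ball around either pole belongs to $\cS$. Taking backward iterates and using \eqref{avoid}, we cover $\Sigma$ by two continua in $\cS\setminus\cU$. Given $y$ and $n\geq0$, let $C$ be one of them that contains $g^n(y)$. Then $g^{-n}(C)\in\cS$, so it has a subcontinuum $D_n\ni y$ with diameter in $[c/2,c]$. We have $D_n\notin\cS$ and $g^n(D_n)\notin\cU$.

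Let $D(y)$ be a Hausdorff limit of the $D_n$. Its diameter is at least $c/2$. By \eqref{convex}, $\diam g^j(D(y))\le\varepsilon$ for $j\ge m(\varepsilon)$. So no iterate of $D(y)$ belongs to $\cU$, and \eqref{expand} gives $g^{-m_*}(D(y))\in\cS$. Put $C^s(y)=g^{-m_*}(D(g^{m_*}y))$. The construction of $C^u(y)$ is symmetric.
\end{proof}

\begin{lemma}\label{step}
There is a non-increasing sequence $\eta_j\to0$ with the following property. Let $C\in\cU\setminus\cS$ be a continuum, $y\in\Sigma$ and $n\ge0$. Then there are continua $C'\subset C$ and $D\supset C'\cup\{y\}$ such that $g^n(C')\in\cU\setminus\cS$ and
$$\diam g^j(D)\le\eta_{\min(j,n-j)}\qquad(0\le j\le n).$$
\end{lemma}

\begin{proof}
No forward iterate of a subcontinuum of $C$ belongs to $\cS$. By (U1) there is a point $w\in C\cap C^s(y)$. We will choose $C'\ni w$ and put $D=C'\cup C^s(y)$. We take $\eta_j\geq\diam\Sigma$ for $j\le m_*$, so $C'=C$ works when $n<2m_*$.

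Let $n\ge2m_*$. As $g^{n-m_*}(C)\in\cU$, we can choose $C'\ni w$ so that $g^{n-m_*}(C')$ has diameter in $[c/2,c]$. Then $g^n(C')\in\cU$ by \eqref{expand}. Since $g^{n-m_*}(C')\notin\cU$, \eqref{convex} gives $\diam g^j(C')<\varepsilon$ for $m(\varepsilon)\le j\le n-m_*-m(\varepsilon)$. Together with Lemma~\ref{stable}, this gives a sequence $\eta_j$ independent of $C$, $y$ and $n$.
\end{proof}

To close up orbits we need an embedded rectangle.

\begin{lemma}\label{rect}
There are a rectangle $\cR\subset\Sigma$ and $n_0\ge1$ such that $g^{n_0}(h)\in\cU\setminus\cS$ for every horizontal continuum $h$ of $\cR$, and $g^{n_0}(Z)$ contains a horizontal continuum of $\cR$ for every $Z\in\cU$.
\end{lemma}

\begin{proof}
Let $y_0$ and $y_1$ be the poles. Let $y_2$ be the image of a periodic point given by Proposition~\ref{square}. It is not a pole, because $K^\pm$ realizes $\beta^\pm$. Choose $\varepsilon>0$ so that these three periodic orbits are more than $3\varepsilon$ apart. The four continua $C^s(y_i)$ and $C^u(y_i)$, $i=1,2$, do not contain $y_0$. So they miss a closed disk $\Delta$ around $y_0$. Each of the two stable ones meets each of the two unstable ones.

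Let $n$ be large. Choose connected open neighborhoods $S_i$ of $C^s(y_i)$ and $U_i$ of $C^u(y_i)$, missing $\Delta$, such that
$$d(g^nS_1,g^nS_2)\ge\varepsilon,\qquad d(g^{-n}U_1,g^{-n}U_2)\ge\varepsilon.$$
Take an arc $\nu_i\subset S_i$ that meets $U_1$ and $U_2$. In each $U_j$ take an arc from $\nu_1$ to $\nu_2$ that meets them only at its endpoints. These two arcs and subarcs of $\nu_1,\nu_2$ form a Jordan curve. Let $\cR$ be the closed disk that it bounds and that misses $\Delta$. Its lateral sides lie in $S_1$ and $S_2$, and its other two sides lie in $U_1$ and $U_2$.

Put $m=m(\varepsilon)$ and $n_0=n+m$. By \eqref{avoid}, if $n$ was chosen large enough, then $g^{n-m}(\cR)\notin\cS$ and $g^{m-n}(\cR)\notin\cU$. A horizontal continuum $h$ has $\diam g^n(h)\ge\varepsilon$, so \eqref{expand} gives $g^{n_0}(h)\in\cU\setminus\cS$. Likewise $g^{-n_0}(v)\in\cS$ for every vertical continuum $v$. If $Z\in\cU$, then $g^{n_0}(Z)$ meets every such $v$ by (U1), and (T1) concludes.
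\end{proof}

We now prove the theorem. Put $\varepsilon_k=\diam\Sigma$ for $k\le n_0$, and $\varepsilon_k=\eta_{k-n_0}$ for $k>n_0$.

Suppose first that $(x_n)$ is $q$-periodic. If it is an orbit, take $y=x_0$. Otherwise we may assume that $g(x_{-1})\ne x_0$. If $q\le2n_0$, then \eqref{shadow} only concerns $k\le n_0$, and a pole will do. So let $q>2n_0$. Let $\Lambda$ be the compact set of points $y\in\cR\cap g^{-q}(\cR)$ that satisfy \eqref{shadow} for $0\le n<q$.

We claim that every horizontal path $h$ of $\cR$ contains a continuum $C\subset\Lambda$ such that $g^q(C)$ is horizontal. Write $n_0=t_0<t_1<\dots<t_l=q-n_0$, where $t_1,\dots,t_{l-1}$ are the times $t$ in this range with $g(x_{t-1})\neq x_t$. Start from $g^{n_0}(h)\in\cU\setminus\cS$, and apply Lemma~\ref{step} successively with the points $x_{t_i}$ and the lengths $t_{i+1}-t_i$. We obtain a continuum $C\subset h$ such that $g^{q-n_0}(C)\in\cU$ and
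$$d(g^n(w),x_n)\le\eta_{\min(n-t_i,\,t_{i+1}-n)}\qquad(w\in C,\ t_i\le n<t_{i+1}).$$
By Lemma~\ref{rect} we can shrink $C$ so that $g^q(C)$ is a horizontal continuum of $\cR$. Suppose that $0\le n<q$, that $k>n_0$, and that $x_{n-k},\dots,x_{n+k}$ is an orbit segment. Then $n$ lies in some $[t_i,t_{i+1})$, at distance at least $k-n_0$ from both ends. So $C\subset\Lambda$, as claimed.

We conclude with the fixed point argument of Papini and Zanolin \cite{pz}. Let $(u_1,u_2)$ be coordinates identifying $\cR$ with $\square$. On each continuum $C$ as above, $u_1\circ g^q-u_1$ takes non-positive and non-negative values. So its zero set in $\Lambda$ meets every horizontal path, and contains a vertical continuum by (T1). On that continuum $u_2\circ g^q-u_2$ also has a zero. This is a point $y\in\Lambda$ with $g^q(y)=y$, and it satisfies \eqref{shadow} for all $n$. If $y$ is not a pole, (T5) gives a fixed point of $f^q$ in its cell.

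For an arbitrary sequence, apply this to the periodic repetition of $x_{-j},\dots,x_j$, and take a limit point as $j\to\infty$. \qed

\subsection{Proof of Theorem 1}

By Lemma~\ref{cells}, $A^*=A\setminus(K^-\cup K^+)$. The continua $K^\pm$ are disjoint and have connected complements, so $A^*$ is an invariant essential open annulus. If $A'$ is another one, the two components of $A\setminus A'$ are short, so they lie in $K^\pm$ and $A^*\subset A'$. By instability, $K^\pm$ contains no neighborhood of $\partial^\pm$. So the frontier of $A^*$ meets both boundary circles.

(a) The set $[X]=\pi^{-1}(\pi X)$ is compact and invariant. Let $\mu$ be an ergodic measure on $[X]$. Its image under $\pi$ is an ergodic measure on $\pi X$, and so is also the image of an ergodic measure $\mu'$ on $X$. We can choose points $z$ and $z'$ in one cell, typical for $\mu$ and $\mu'$ respectively, with $\pi(z)$ recurrent. If this cell is $K^\pm$, both measures have rotation number $\beta^\pm$. Otherwise Lemma~\ref{width} shows that $\phi_n(z)-\phi_n(z')$ is bounded along the return times of $\pi(z)$ to a small neighborhood of itself. Again the two rotation numbers agree.

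(c) Choose $y_i\in\pi X_i$. Choose $k_i$ so large that $V_i$ contains the preimage of the closed $\varepsilon_{k_i}$-neighborhood of $\pi X_i$. Concatenate, in the order of $J$, orbit segments of the points $y_i$ with $l_i+2k_i+1$ terms. If $J$ has a first element, extend its segment to a whole backward orbit. If it has a last element, extend its segment to a whole forward orbit. Between two consecutive segments insert, once, a segment $g^{-k}(y_*),\dots,g^k(y_*)$, where $y_*$ is farther than $\varepsilon_k$ from the poles.

Let $y$ be given by Theorem~\ref{glue} for this sequence. The inserted segment ensures that $y$ is not a pole. So any $z\in\pi^{-1}(y)$ lies in $A^*$, and it makes the required visits. The assertions on $\alpha(z)$ and $\omega(z)$ follow from $\varepsilon_k\to0$.

Item (b) is the case where $J$ has two elements. \qed

\subsection{Proof of Theorem 3}

We first find $a'<b'$, different from $\beta^\pm$ and with $I\subset[a',b']$, and for each $\rho\in\{a',b'\}$ a point $z_\rho$ with $\sup_{n\in\Z}|\phi_n(z_\rho)-n\rho|<\infty$.

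If $b\in\{\beta^-,\beta^+\}$, then $\max I<b$. We take a rational $b'\in(\max I,b)$ different from $\beta^\pm$, and a periodic point given by Proposition~\ref{square}. Otherwise we take $b'=b$. By Theorem B, $\phi_n\le nb+L_0$ for some $L_0>0$ and all $n\ge0$. Integrating against a measure with rotation number $b$, we find points $w_n$ with $\phi_{2n}(w_n)\ge2nb$. On every piece of the first $2n$ steps of the orbit of $w_n$, the deviation from speed $b$ lies in $[-2L_0,L_0]$. So any limit point of $f^n(w_n)$ can serve as $z_b$. We choose $a'$ in the same way.

The orbit closure of $z_\rho$ realizes $\rho\ne\beta^\pm$, so it lies in $A^*$. Let $Y$ be the image under $\pi$ of the two orbit closures. Take $\delta,W$ from Lemma~\ref{width}, and fix $m\ge1$ with $\eta_m\le\delta$.

Call a {\it block of speed $\rho$} an application of Lemma~\ref{step} with $y=\pi(z_\rho)$ and $n\ge2m$. In a block, $g^j(D)$ lies in a closed $\delta$-ball centered in $Y$ for $m\le j\le n-m$. By Lemma~\ref{width} there are a constant $L_1$ and a compact set $Z\subset A^*$, the same for all blocks, such that
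\begin{equation}\label{block}
|\phi_j(z)-j\rho|\le L_1\quad\text{and}\quad f^j(z)\in Z\qquad(z\in\pi^{-1}(C'),\ 0\le j\le n).
\end{equation}

Start with a continuum $C_0\in\cU\setminus\cS$, which exists by Lemma~\ref{rect}, and with $t_0=0$. Successive blocks give times $t_0<t_1<\cdots$ and continua $C_0\supset C_1\supset\cdots$ with $g^{t_i}(C_i)\in\cU\setminus\cS$. For $i\ge1$, both $g^m(C_i)$ and $g^{t_i-m}(C_i)$ lie in closed $\delta$-balls centered in $Y$. So, after increasing $L_1$ once, Lemma~\ref{width} gives
\begin{equation}\label{osc}
\phi_{t_i}\text{ varies by at most }L_1\text{ on }\pi^{-1}(C_i),
\end{equation}
whatever blocks are chosen.

We now choose the blocks so as to correct the error. By compactness it suffices to follow any finite part of $(\xi_n)$, with uniform $L$ and $Z$. After reindexing and modifying the sequence outside that part, we may assume that $n\ge0$, that all increments lie in $[a',b']$, and that they are eventually equal to $(a'+b')/2$. Given $C_i$ and $t_i$, pick $z_i\in\pi^{-1}(C_i)$ and put
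$$E_i=\phi_{t_i}(z_i)-(\xi_{t_i}-\xi_0).$$

Suppose that $E_i\le0$. The gain $\sigma(j)=jb'-(\xi_{t_i+j}-\xi_{t_i})$ is non-decreasing and unbounded, with increments at most $b'-a'$. Use a block of speed $b'$ whose length $n$ is the least integer $n\ge2m$ with $\sigma(n)\ge2L_1$. By \eqref{block} and \eqref{osc}, every $z\in\pi^{-1}(C_{i+1})$ satisfies
$$\big|\phi_{t_i+j}(z)-(\xi_{t_i+j}-\xi_0)-E_i-\sigma(j)\big|\le2L_1\qquad(0\le j\le n).$$
Hence $E_i\le E_{i+1}\le E_i+L_2$, where $L_2=4L_1+2m(b'-a')$. If $E_i>0$, we use a block of speed $a'$ in the symmetric way, and get $E_i-L_2\le E_{i+1}\le E_i$.

Since $E_0=0$, we have $|E_i|\le L_2$ for all $i$. So any $z\in\bigcap_i\pi^{-1}(C_i)$ has its forward orbit in $Z$ and satisfies $|\phi_n(z)-(\xi_n-\xi_0)|\le2L_2$ for $n\ge0$. A lift of $z$ with $|p_1(\wt z)-\xi_0|\le1$ proves the first assertion, with $L=2L_2+1$.

Finally, let $\rho\in[a,b]$. If $\rho=\beta^\pm$, take $Q_\rho=K^\pm$. Otherwise apply the first assertion to $I=\{\rho\}$ and $\xi_n=n\rho$. The closure $X$ of the resulting orbit realizes $\rho$. By Theorem~\ref{main}(a), so does $Q_\rho=[X]$. \qed

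\end{document}
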